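\documentclass[a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{frontmatter}

\title{On lifting $R^{**}$-sequences in groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Quotient-Normal Gadget theorem of Pastine and Soldera Ruiz lifts an
$R^{**}$-sequence from a quotient $G/N$ to a group $G$ of odd order, provided
that the odd cycle index of $N$ is at most $|G/N|-3$. Most of their proof goes
into choosing between two kinds of paths so that no label is repeated. We give
a gadget in which both kinds of paths carry the same three labels. The choice
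is then arbitrary, and the lifted sequence can be written in one line. A short
induction supplies the orthomorphisms that the gadget needs, and shows that the
hypothesis on the odd cycle index can be weakened to $|N|\neq 3$.
\end{abstract}

\begin{keyword}
$R$-sequenceability \sep Groups of odd order \sep Orthomorphisms

\textit{MSC 2020:} 20D60, 05B15, 05C25
\end{keyword}
\end{frontmatter}

\section{Introduction}

An \textit{$R$-sequence} for a group of order $n$ is a list
$g_1,\ldots,g_{n-1}$ of its non-identity elements for which no two of
\[
g_1^{-1}g_2,\quad g_2^{-1}g_3,\quad\ldots,\quad g_{n-2}^{-1}g_{n-1},\quad
g_{n-1}^{-1}g_1
\]
coincide. It is an \textit{$R^*$-sequence} if $n\geq4$ and $g_1g_3=g_2$, and an
\textit{$R^{**}$-sequence} if, in addition, $\langle g_1,g_3\rangle$ is cyclic.
For instance,
\[
1,3,2,6,4,5
\]
is an $R^{**}$-sequence for $\Z_7$, with differences $2,6,4,5,1,3$. A group
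with such a list is called $R$-, $R^*$- or
\textit{$R^{**}$-sequenceable}, respectively.

Ringel \cite{Ringel} asked which groups are $R$-sequenceable. The answer is
known for abelian groups, where the last cases were settled by Alspach, Kreher
and Pastine \cite{AKP}, and for all sufficiently large groups, by work of
M\"uyesser and Pokrovskiy \cite{MP}. Other families can be found in the survey
\cite{Ollis} and in \cite{JavSym}. Explicit constructions usually start from
the following result of Friedlander, Gordon and Miller.

\begin{lemma}[\cite{FGM}]\label{lem:cyclic}
For every odd $n\geq7$ there is an $R^*$-sequence for $\Z_n$.
\end{lemma}

An \textit{orthomorphism} of a group $N$ is a permutation $\theta$ of $N$ for
which $x\mapsto x^{-1}\theta(x)$ is injective. In \cite{AKP}, orthomorphisms
are combined with a system of paths, called a gadget, to carry $R^*$-sequences
to abelian direct products. Pastine and Soldera Ruiz extended this to group
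extensions. Their hypothesis involves the odd cycle index $\tau$, which is
recalled in Definition~\ref{def:tau}.

\begin{theorem}[Quotient-Normal Gadget, \cite{PS}]\label{th:PS}
Suppose that $|G|$ is odd, that $N\trianglelefteq G$, and that
$\tau(N)\leq|G/N|-3$. If $G/N$ has an $R^{**}$-sequence, then so does $G$.
\end{theorem}

In this article we give a simpler construction for Theorem~\ref{th:PS}. Each
path of the gadget in \cite{PS} may take one of two routes, and a change of
route conjugates the labels of its arcs. To prevent repetitions, the authors
define a group action, pair up its orbits, choose the routes orbit by orbit,
and then exclude two kinds of collisions. We keep the shape of the gadget,
which is due to \cite{AKP}, but we build it from inversion and put the coset
representatives on the other side. The two routes then have identical labels,
and all four steps disappear.

The new gadget leaves room for two fewer orthomorphisms than the old one, so by
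itself it proves Theorem~\ref{th:PS} except when $\tau(N)=|G/N|-3$. We cover
that case, and dispense with $\tau$ altogether, by showing that three
orthomorphisms suffice whenever $|N|>3$. For this we cite the theorem of Feit
and Thompson \cite{FT} that every group of odd order is solvable. In \cite{PS}
that theorem is needed for the applications, but not for Theorem~\ref{th:PS}
itself. Remark~\ref{rem:noFT} shows how to avoid it here too, by borrowing one
idea of \cite{PS} in the extreme case.

Section~\ref{sec:prelim} states our two ingredients and deduces
Theorem~\ref{th:PS} from them. Section~\ref{sec:cycles} produces the
orthomorphisms. Section~\ref{sec:graph} describes the gadget, and
Section~\ref{sec:construction} uses it to write down the sequence; these two
sections do not depend on Section~\ref{sec:cycles}.
Section~\ref{sec:conclusions} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

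All groups are finite, with identity $e$. Permutations are composed from right
to left, and fixed points count as cycles. The \textit{label} of an arc
$u\to v$ between group elements is $u^{-1}v$. Thus a permutation $\theta$ is an
orthomorphism when the arcs $x\to\theta(x)$ have distinct labels. The label $e$
then occurs once, so $\theta$ has exactly one fixed point.

\begin{definition}[\cite{PS}]\label{def:tau}
The odd cycle index $\tau(N)$ is the least even $t$ for which some $|N|$-cycle
is a product $T\theta_1\cdots\theta_t$ of orthomorphisms of $N$, with $T$ an
involution. If there is no such $t$, we put $\tau(N)=\infty$.
\end{definition}

As in the proofs of \cite{PS}, the involution is understood to be an
orthomorphism. We check labels with two standard observations.

\begin{lemma}\label{lem:labels}
Let $G$ have odd order, let $N\trianglelefteq G$, and let $q,u,v\in G$.
\begin{enumerate}
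\item[(i)] The map $x\mapsto xqx$ is a bijection from $N$ to $Nq$.
\item[(ii)] If $\theta$ is an orthomorphism of $N$, then the arcs
$xu\to\theta(x)v$, for $x\in N$, use each label in $Nu^{-1}v$ once.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $xqx=(xq)^2q^{-1}$, and squaring is injective in a group of odd order.
The labels in (ii) are $u^{-1}\big(x^{-1}\theta(x)\big)v$. In both cases we get
$|N|$ distinct elements of the stated coset.
\end{proof}

Taking $q=e$ shows that inversion is an orthomorphism of a group of odd order.
Since it is its own inverse, a product of $k$ orthomorphisms is also a product
of $k+2$ orthomorphisms. We refer to this as \textit{padding}.

Our first ingredient replaces the estimates for $\tau$ in \cite{PS}. Its second
assertion is there only to carry the induction.

\begin{theorem}\label{th:cycles}
Let $N$ be a solvable group of odd order greater than $3$. Then some product of
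three orthomorphisms of $N$ has exactly one cycle, and some product of two has
exactly two cycles.
\end{theorem}

The second ingredient is the construction itself.

\begin{theorem}\label{th:construction}
Let $G$ have odd order, let $N\trianglelefteq G$, and let $G/N$ be
$R^{**}$-sequenceable. If some $|N|$-cycle is a product of $k$ orthomorphisms
of $N$, with $k$ odd and $k\leq|G/N|-4$, then $G$ is $R^{**}$-sequenceable.
\end{theorem}

Together they give the following.

\begin{corollary}\label{cor:main}
Let $G$ have odd order, and let $N\trianglelefteq G$ with $|N|\neq3$. If $G/N$
is $R^{**}$-sequenceable, then so is $G$. In particular, Theorem~\ref{th:PS}
holds.
\end{corollary}

\begin{proof}
We may assume $|N|>3$. An $R^*$-sequence $a,a+c,c,d$ for $\Z_5$ would have sum
$0$, so that $2d=a+c$ and the differences $d-c$ and $a-d$ would be equal. Hence
$|G/N|\geq7$. As $N$ is solvable \cite{FT}, Theorem~\ref{th:cycles} lets us
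apply Theorem~\ref{th:construction} with $k=3$.

Every orthomorphism of $\Z_3$ is a transposition, and a product of an odd
number of transpositions is not a $3$-cycle. So $\tau(\Z_3)=\infty$, and the
hypothesis of Theorem~\ref{th:PS} implies $|N|\neq3$.
\end{proof}

The next consequence appears in \cite{PS} for orders not divisible by $3$.

\begin{corollary}\label{cor:prime}
A group $G$ of odd order with a normal subgroup $N$ of prime index $p>5$ is
$R^{**}$-sequenceable.
\end{corollary}

\begin{proof}
If $|N|=3$, both Sylow subgroups of $G$ are normal, so $G\cong\Z_{3p}$ and
Lemma~\ref{lem:cyclic} applies. Otherwise apply Lemma~\ref{lem:cyclic} to $G/N$
and use Corollary~\ref{cor:main}.
\end{proof}

\section{Proof of Theorem \ref{th:cycles}}\label{sec:cycles}

We lift orthomorphisms coset by coset. This method goes back to Hall and Paige
\cite{HP}, and it is used to control cycles in \cite{BGHJ,PS}. Some cases of
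the theorem are known: see \cite{AKP,PS} for three factors, and the harmonious
orderings of $N\setminus\{e\}$ in \cite{BGHJ,JavR} for two. Proving both
assertions together is what lets us pass through a quotient of order $3$.

\begin{proof}[Proof of Theorem \ref{th:cycles}]
We use induction on $|N|$.

\medskip\noindent\textbf{The order is prime or $9$.}
Let $N$ be the additive group of a field with primitive element $\omega$; note
that $\omega^2\neq1$. The map $\lambda x+\mu$ is an orthomorphism for
$\lambda\neq0,1$. The product of $\omega^2x$ and $\omega^{-1}x$ is $\omega x$,
which has two cycles. If $|N|$ is prime, then applying $\omega x$, $\omega x$
and $\omega^{-2}x+1$ in turn gives the $|N|$-cycle $x+1$. If $N=\Z_3^2$, then
applying $\omega^2x$ twice gives $-x$. Following this by the orthomorphism
$(s,t)\mapsto(1-s,s^2-t)$ gives $(s,t)\mapsto(s+1,t+s^2)$, which is a $9$-cycle
because its cube is $(s,t)\mapsto(s,t+2)$. Finally, for $\Z_9$ take the
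orthomorphism $\theta=(0)(1\,4\,2\,3\,7\,6\,8\,5)$. Then $-\theta(x)$ and
$4-\theta^2(x)$ are products of two and three orthomorphisms, and they equal
\[
(0)(1\,5\,8\,4\,7\,3\,2\,6)\qquad\text{and}\qquad(0\,4\,1\,2\,6\,8\,3\,7\,5).
\]

\medskip\noindent\textbf{All other orders.}
Take $K\trianglelefteq N$ of prime index $p$. We may assume $|K|>3$: if
$|K|=3$, then $|N|=3p$ with $p>3$, and we use instead the Sylow $p$-subgroup,
which is normal of index $3$.

Let $k\in\{2,3\}$. Draw permutations $f_1,\ldots,f_k$ of a set as a directed
graph on $k$ copies of the set, with an arc from $x$ in copy $i$ to $f_i(x)$ in
copy $i+1\pmod k$. The cycles of this graph correspond to those of
$f_k\cdots f_1$.

Let $D$ be the graph of $k$ orthomorphisms of $N/K$. Choose a coset
representative $r_v$ separately for each vertex $v$ of $D$. For each arc
$v\to w$ choose an orthomorphism $\theta$ of $K$, and replace the arc by
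\[
xr_v\to\theta(x)r_w\qquad(x\in K).
\]
By Lemma~\ref{lem:labels}(ii), the result is the graph of $k$ orthomorphisms of
$N$. Whatever the representatives, the cycles above a cycle $C$ of $D$
correspond to the cycles of the product of the maps $\theta$ chosen along $C$,
and each of them passes above every arc of $C$. By induction and padding, we
can therefore arrange to have one cycle above each odd cycle of $D$, and two
above each even cycle.

Suppose that $k=2$ or $p>3$. Then $x+1$ is a product of $k$ orthomorphisms of
$\Z_p\cong N/K$: use $-x$ and $1-x$ if $k=2$, and the maps above if $k=3$. So
we can take $D$ to be a single cycle of length $kp$. As $p$ is odd, we are
done.

Suppose that $k=p=3$, and take all three orthomorphisms of $N/K$ to be
inversion. Then $D$ consists of a $3$-cycle and a $6$-cycle, so its lift has
three cycles. Fix $z\in N\setminus K$. The arcs of $D$ from the first copy to
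the second are $K\to K$, on the $3$-cycle, and $Kz\to Kz^2$ and $Kz^2\to Kz$,
on the $6$-cycle. Pick one arc above each, on three different cycles. Their six
ends lie above different vertices of $D$, so we can choose the representatives
to make these arcs
\[
e\to e,\qquad z\to z^2,\qquad z^2\to z.
\]
Replace them by
\[
e\to z,\qquad z\to e,\qquad z^2\to z^2.
\]
The sets of tails, heads and labels are unchanged, so we still have three
orthomorphisms. The heads have been permuted cyclically, which joins the three
cycles into one.
\end{proof}

\section{The gadget as a graph}\label{sec:graph}

Suppose that $b=ac=ca$ in a group $G$, and let $x\in G$. Consider the following
two routes from $ax$ to $cx^{-1}$, with each label written above its arc:
\begin{equation}\label{eq:routes}
\begin{array}{ccccccc}
ax&\xrightarrow{\ x^{-1}a^{-1}x^{-1}\ }&x^{-1}&\xrightarrow{\ x^2\ }&x&
\xrightarrow{\ \ \ x^{-1}cx^{-1}\ \ \ }&cx^{-1},\\[8pt]
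ax&\xrightarrow{\ \ \ x^{-1}cx^{-1}\ \ \ }&bx^{-1}&\xrightarrow{\ x^2\ }&bx&
\xrightarrow{\ x^{-1}a^{-1}x^{-1}\ }&cx^{-1}.
\end{array}
\end{equation}
The second line uses $a^{-1}b=c$ and $b^{-1}c=a^{-1}$. The routes have the same
ends and the same three labels, in opposite orders.

If $x$ lies in a normal subgroup $N$, the first route passes through $N$ and
the second through $Nb$. To visit both cosets we send one element of each pair
$\{x,x^{-1}\}$ along each route. Which element takes which route has no effect
on the labels.

\section{Proof of Theorem \ref{th:construction}}\label{sec:construction}

Put $m=|G/N|$, let $Ng_1,\ldots,Ng_{m-1}$ be an $R^{**}$-sequence for $G/N$,
and let $g_m=g_1$. The cosets $Ng_1$ and $Ng_3$ are powers of one coset $Nz$,
so we may take $g_1=a$ and $g_3=c$ to be powers of $z$, and $g_2=b=ac=ca$. Put
$h_i=a^{-1}g_i$, so that $h_m=e$.

By padding, there is an $|N|$-cycle $\rho=\theta_{m-1}\cdots\theta_4$ whose
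$m-4$ factors are orthomorphisms of $N$. For $x\in N$ put $x_4=x$ and
$x_{i+1}=\theta_i(x_i)$, so that $x_m=\rho(x)$. Choose $s_x\in\{e,b\}$ in any
way such that $s_e=b$ and $s_x\neq s_{x^{-1}}$ for $x\neq e$. Define the block
\[
P_x:\qquad ax,\quad s_xx^{-1},\quad s_xx,\quad cx^{-1},\quad
ax_4h_4,\quad\ldots,\quad ax_{m-1}h_{m-1},
\]
where in $P_e$ the repeated term $b$ is written only once. We claim that
\[
P_e,\ P_{\rho(e)},\ P_{\rho^2(e)},\ \ldots,\ P_{\rho^{|N|-1}(e)}
\]
is an $R^{**}$-sequence for $G$. Since $\rho$ is an $|N|$-cycle, every block
occurs once. Read cyclically, the term after $P_x$ is $a\rho(x)=ax_mh_m$.

\medskip\noindent\textbf{Step 1: the terms.}
For $x\neq e$, the second and third terms of $P_x$ and $P_{x^{-1}}$ are
together $x,x^{-1},bx,bx^{-1}$. With the term $b$ of $P_e$, these cover
$N\setminus\{e\}$ and $Ng_2$ once. As $x$ runs through $N$, the terms $ax$,
$cx^{-1}$ and $ax_ih_i$ run through $Ng_1$, $Ng_3$ and $Ng_i$, respectively. So
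every non-identity element occurs once.

\medskip\noindent\textbf{Step 2: the labels.}
By \eqref{eq:routes}, the arcs leaving the terms of $P_x$ have the labels in
the table below, whichever value $s_x$ has. By Lemma~\ref{lem:labels}, each
label runs once through the set beside it as $x$ runs through $N$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|l}
x^2&(x\neq e)&N\setminus\{e\}\\
x^{-1}cx^{-1}&&Nc=Ng_1^{-1}g_2\\
x^{-1}a^{-1}x^{-1}&&Na^{-1}=Ng_2^{-1}g_3\\
(xc^{-1}ax)h_4&&Ng_3^{-1}g_4\\
h_i^{-1}x_i^{-1}\theta_i(x_i)h_{i+1}&(4\leq i\leq m-1)&Ng_i^{-1}g_{i+1}
\end{array}
\]
These sets are pairwise disjoint, because $Ng_1,\ldots,Ng_{m-1}$ is an
$R$-sequence. So all labels are distinct.

\medskip\noindent\textbf{Step 3: the first three terms.}
The sequence starts with $a,ac,c$, and $\langle a,c\rangle\leq\langle z\rangle$
is cyclic. This proves Theorem~\ref{th:construction}.\qed

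\begin{remark}\label{rem:noFT}
Theorem~\ref{th:PS} can also be completed without Section~\ref{sec:cycles} or
\cite{FT}. If $\tau(N)\leq m-5$, apply Theorem~\ref{th:construction} with
$k=\tau(N)+1$. By parity the only other case is $\tau(N)=m-3$. There one can
return to the paths of \cite{PS} and to their idea of a conjugation-invariant
choice, and check them as follows.

Rotating the factors, write the given $|N|$-cycle as
$\rho=\theta_{m-1}\cdots\theta_3T$. After conjugating all factors by a left
translation, we have $T(e)=e$. If $d\in N$ and $q^{-1}dq=d^{-1}$, then $dqd=q$,
so $d=e$ by Lemma~\ref{lem:labels}(i). Hence we can choose $s_d$ as above so
that $S=\{d:s_d=e\}$ and $S'=N\setminus S=S^{-1}\cup\{e\}$ are unions of
conjugacy classes of $G$. With $d=x^{-1}T(x)$, $x_3=T(x)$ and
$x_{i+1}=\theta_i(x_i)$, use the blocks
\[
xa,\quad T(x)s_d,\quad xs_d,\quad x_3g_3,\quad\ldots,\quad x_{m-1}g_{m-1},
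\]
again writing $b$ once when $x=e$. Replacing $x$ by $T(x)$ inverts $d$, so
Step~1 holds with the pairs $\{x,T(x)\}$. Since $gS=Sg$ and $gS'=S'g$ for all
$g\in G$, the labels between $xa$ and $x_3g_3$ run through
$Sa^{-1},S^{-1},Sc$ for $d\in S$, and through $S'c,S,S'a^{-1}$ for $d\in S'$.
Together these are the first three sets of Step~2. The other sets come from
Lemma~\ref{lem:labels}(ii), and Step~3 is unchanged.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

The two routes in \eqref{eq:routes} let one check the gadget in any extension
of odd order just as in an abelian direct product. Theorem~\ref{th:cycles},
with padding, also gives $\tau(N)\leq4$ for every group of odd order greater
than $3$. This includes the non-abelian $3$-groups, which were named in
\cite{PS} as an obstacle. Two limitations remain.
\begin{itemize}
\item \textbf{Normal subgroups of order $3$.} The construction fails here
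because $\tau(\Z_3)=\infty$. We do not know whether the conclusion of
Corollary~\ref{cor:main} can fail.
\item \textbf{Quotients of order $3$ and $5$.} Neither can start the
construction. Corollary~\ref{cor:prime} therefore says nothing about groups in
which every normal subgroup of prime index has index $3$ or $5$.
\end{itemize}

\end{document}
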